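\documentclass[twocolumn,nofootinbib,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Charged scalars, blind directions and an all-order bound on Higgs couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far effective interactions can conceal a charged scalar from measurements of the 125 GeV Higgs boson. Dimension 6 operators are known to be able to cancel its one-loop contribution to $H\to\gamma\gamma$, leaving $H\to Z\gamma$ as the complementary probe. We show that both contributions can be cancelled together, and we derive an inequality that has no such blind direction. For a scalar of mass $M$ and Higgs coupling $g$, the shift $1-\kappa^2$ of the squared $HVV$ coupling is at least $g^2/(512\pi M^2)$ plus a positive definite form in the new $\gamma\gamma$, $Z\gamma$ and $gg$ amplitudes. This holds for Higgs portal sectors with a once-subtracted spectral representation and no singularities below the pair threshold. Loops of Standard Model particles are neglected, but operators of any dimension and all orders in the interactions of the new states are included. At least half of the one-loop shift of the renormalisable model then survives for every $M>M_H/2$, and at least $3\pi/16\simeq 59\%$ for a heavy scalar. We sharpen the bound in the presence of a mass gap and extend it to general electroweak multiplets.
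\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A charged scalar that takes no part in electroweak symmetry breaking is difficult to produce at colliders, so much of the sensitivity to it comes from $H\to\gamma\gamma$. In renormalisable models this amplitude is known at one loop~\cite{HHG}, and the leading two-loop terms are available in several cases~\cite{twoloop}. The resulting limits assume that the scalar has no further interactions. Anisha, Banerjee, Chakrabortty, Englert and Spannowsky~\cite{Anisha} relaxed this assumption for a charged singlet $h^\pm$, using an effective field theory (EFT) at dimension 6 and one loop (see~\cite{Adhikari} for the neutral singlet). They found that the new operators can cancel the diphoton signal, and that $H\to Z\gamma$ can resolve the cancellation.

Two decay amplitudes can, however, be removed by two Wilson coefficients. A natural third observable is the overall rescaling $\kappa$ of the Higgs couplings~\cite{Craig}, which is central to one-loop studies of renormalisable scalar multiplets at future lepton colliders~\cite{Crawford}. We will see that in the truncated EFT a third coefficient cancels this effect too. Dispersion relations fix the sign of $\kappa-1$ in classes of ultraviolet (UV) completions~\cite{Low}, most recently for broad families of one-loop models~\cite{Guedes}, and they order the terms in the expansion of the Higgs propagator~\cite{Hhat}. These results do not say how small the shift can be once a particle of given mass and coupling exists.

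In this work we answer that question without truncating the EFT or the loop expansion of the new sector. For $2M\gg M_H$ our main result, Eq.~\eqref{eq:main}, reads
\begin{equation}
\label{eq:heavy}
1-\kappa^2\geq \frac{g^2}{512\pi M^2}
+\frac{4M^2}{\pi}\Big(D_{\gamma\gamma}^2+\tfrac12 D_{Z\gamma}^2+8D_{gg}^2\Big),
\end{equation}
where $g$ is the $Hh^+h^-$ coupling and the $D_n$ are the magnitudes of the new loop-induced couplings. The right-hand side is a sum of squares, so no choice of Wilson coefficients can produce a cancellation.

The method comes from hadron physics. Geshkenbein and Ioffe, and Meiman~\cite{GI}, combined a spectral representation with the analyticity of a vertex function to bound coupling constants. The closest precedents for the first term of Eq.~\eqref{eq:heavy} are the bounds on the nucleon wave function renormalisation by Drell, Finn and Hearn~\cite{DFH} and by Baluni and Broadhurst~\cite{BB}. The same idea underlies unitarity bounds on weak form factors~\cite{BGL} and the form factor bootstrap~\cite{FFB}. Our contribution is to use it where the renormalisation constant is measurable, and to obtain the explicit bounds on extended Higgs sectors that follow. To our knowledge these bounds are new.

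Sec.~\ref{sec:model} defines the model and our assumptions. Sec.~\ref{sec:calc} gives the one-loop amplitudes and derives the inequality. Its consequences are discussed in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conc} contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Following Ref.~\cite{Anisha}, we add to the Standard Model (SM) an $SU(2)_L$ singlet $\cS$ of unit hypercharge,
\begin{align}
\mathcal{L}={}&\mathcal{L}_{\rm SM}+|\mathcal{D}\cS|^2-m_2^2|\cS|^2
-\frac{\lambda_2}{2}|\cS|^4\nonumber\\
&-\frac{\lambda_3}{2}|\phi|^2|\cS|^2+c_{\phi\cS}|\phi|^4|\cS|^2\nonumber\\
&+c_{\phi\cS\mathcal{D}}|\phi|^2|\mathcal{D}\cS|^2
+c_{\cS\phi\mathcal{D}}|\cS|^2|\mathcal{D}\phi|^2\nonumber\\
&+|\cS|^2\sum_{X}X^{\mu\nu}\big(c_X X_{\mu\nu}+\tilde c_X\widetilde X_{\mu\nu}\big)+\dots
\label{eq:lag}
\end{align}
Here $X=B,W,G$ and $c_i=\mathcal{C}_i/\Lambda^2$. The dots stand for further operators of any dimension, or for the heavy states that generate them. We call these states together with $\cS$ the new sector. Its lightest particle is $h^\pm$, of mass $M>M_H/2$, and we neglect its small couplings to SM fermions.

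In unitary gauge $|\phi|^2=(v+H)^2/2$. The on-shell couplings of the canonically normalised Higgs boson are defined by
\begin{align}
\mathcal{L}_H={}&\kappa\frac{H}{v}\big(2M_W^2W^+_\mu W^{-\mu}+M_Z^2Z_\mu Z^\mu\big)\nonumber\\
&-g\,Hh^+h^-+d_{\gamma\gamma}HA_{\mu\nu}A^{\mu\nu}\nonumber\\
&+d_{Z\gamma}HA_{\mu\nu}Z^{\mu\nu}+d_{gg}HG^a_{\mu\nu}G^{a\mu\nu}+\dots
\label{eq:couplings}
\end{align}
The $d_n$ contain the new-sector contributions only. Their CP-odd partners $\tilde d_n$ multiply the same operators with one dual field strength, and $D_n^2=d_n^2+\tilde d_n^2$.

Let $O$ be the new-sector operator that multiplies $H$ before the field is rescaled. Its two-point function $\Sigma$ enters the inverse Higgs propagator as $s-m_0^2+\Sigma(s)$. Its form factors $F_S,F_{\gamma\gamma},F_{Z\gamma},F_{gg}$ are the coefficients of the last four structures of Eq.~\eqref{eq:couplings} for an unrescaled Higgs of virtuality $s$. We make three assumptions.

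(A) \emph{Portal coupling.} The doublet enters the bosonic interactions of the new sector only through $\phi^\dagger\phi$ and its derivatives. The new sector does not break the gauge symmetry, and its couplings to gauge fields are otherwise arbitrary.

(B) \emph{No contact term.} The self-energy has the once-subtracted K\"all\'en-Lehmann representation
\begin{equation}
\label{eq:KL}
\Sigma(s)=\Sigma(0)+s\int_{4M^2}^\infty\frac{\rho(s')\,\dd s'}{s'(s'-s)}\,.
\end{equation}

(C) \emph{Analyticity.} The form factors are real analytic in the plane cut along $s\geq4M^2$. They are continuous up to the cut away from threshold, and they grow at most like a power at threshold and at infinity.

All operators displayed in Eq.~\eqref{eq:lag} satisfy (A), the one with coefficient $c_{\cS\phi\mathcal{D}}$ after the field redefinition of Appendix~\ref{app:ren}. A coupling to the current $\phi^\dagger i\overleftrightarrow{\mathcal{D}}\phi$, which is also absent from Ref.~\cite{Anisha}, does not. Assumption (B) forbids adding $(\partial|\phi|^2)^2$ by hand. It replaces the condition of Ref.~\cite{Anisha} that operators made of SM fields arise only radiatively, and it does not refer to a renormalisation scale. It holds order by order in any renormalisable completion obeying (A), because the portal operator then has dimension at most two. Assumption (C) is the usual analyticity of a form factor when there is no bound state.

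We keep any number of loops of the new states, at any coupling strength, and neglect loops that contain SM lines. The one exception is that gauge boson pairs are counted in $\rho$ above $4M^2$, which produces the $D_n$ terms of Eq.~\eqref{eq:heavy}. Appendix~\ref{app:low} shows how their cuts below $4M^2$, or bound states, modify the result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elements of the Calculation}
\label{sec:calc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We begin with the relation between $\kappa$ and $\Sigma$. By (A), integrating out the new sector gives a functional of $H$ and the gauge fields that is invariant under gauge transformations of the gauge fields alone. The sector is massive, so this functional has a derivative expansion, in which the gauge fields appear only through field strengths. It therefore contains neither a $W$ or $Z$ mass nor a non-derivative $HVV$ vertex. Both come from $|\mathcal{D}\phi|^2$, and only the normalisation of $H$ changes. Hence $\kappa^{-2}=1+\Sigma'(M_H^2)$, or
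\begin{equation}
\label{eq:sumrule}
1-\kappa^2=\kappa^2\int_{4M^2}^\infty\frac{\rho(s)\,\dd s}{(s-M_H^2)^2}\,,
\end{equation}
while $g=\kappa F_S(M_H^2)$ and $d_n=\kappa F_n(M_H^2)$.

For comparison we first need the one-loop results at dimension 6. Appendix~\ref{app:ren} shows that $\lambda_3$ and the three Higgs-$\cS$ operators enter only through
\begin{equation}
\label{eq:FS}
F_S(s)=g+\tfrac12 v\,c_{\mathcal{D}}\,(s-M_H^2)\,,
\end{equation}
where $c_{\mathcal{D}}=c_{\phi\cS\mathcal{D}}+c_{\cS\phi\mathcal{D}}$. As in Ref.~\cite{Anisha}, we set the $\overline{\rm MS}$ coefficients of operators without $\cS$ to zero at a scale $\mu$. Then
\begin{align}
d_{\gamma\gamma}&=\frac{g}{16\pi^2}\Big[c_\theta^2g_Y^2T_0-(c_\theta^2c_B+s_\theta^2c_W)B_0\Big],
\label{eq:daa}\\
d_{Z\gamma}&=-\frac{2s_\theta c_\theta\, g}{16\pi^2}\Big[g_Y^2T_Z-(c_B-c_W)B_0\Big],
\label{eq:dza}\\
d_{gg}&=-\frac{g}{16\pi^2}\,c_GB_0\,,\\
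1-\kappa^2&=\frac{g}{16\pi^2}\Big[gB_0'+v\,c_{\mathcal{D}}B_0\Big],
\label{eq:k1}
\end{align}
where $\theta$ is the Weinberg angle and $g_Y$ the hypercharge coupling. The $\tilde d_n$ follow by dropping $T_{0,Z}$ and replacing $c_X\to\tilde c_X$. The bubble function is
\begin{equation}
B_0(s)=-\int_0^1\dd x\,\ln\frac{M^2-x(1-x)s}{\mu^2}\,.
\end{equation}
Without an argument, it and its derivative are taken at $s=M_H^2$. With $\sin\psi=M_H/2M$,
\begin{equation}
\label{eq:B0}
\begin{split}
B_0&=\ln(\mu^2/M^2)+2-2\psi\cot\psi\,,\\
M_H^2B_0'&=\psi/(\sin\psi\cos\psi)-1\,.
\end{split}
\end{equation}
Finally, $T_0=T(0)$ and $T_Z=T(M_Z^2)$ are values of the standard scalar triangle~\cite{HHG},
\begin{align}
T(q^2)&=\int\frac{2xy\;\dd x\,\dd y}{M^2-xyM_H^2-x(1-x-y)q^2}\nonumber\\
&=\frac{1}{12M^2}\Big[1+\frac{2M_H^2+q^2}{15M^2}+\dots\Big],
\label{eq:T}
\end{align}
integrated over $x,y\geq0$, $x+y\leq1$.

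\medskip

We now leave perturbation theory. The spectral density is a sum of non-negative terms, one for each intermediate state. A two-particle state contributes $\sqrt{s}\,\Gamma/\pi$, where $\Gamma$ is the partial width of a scalar of mass $\sqrt s$ with coupling $F_n(s)$. With $\beta=\sqrt{1-4M^2/s}$ this gives
\begin{multline}
\label{eq:rho}
\rho\geq\frac{\beta\,|F_S|^2}{16\pi^2}
+\frac{s^2}{4\pi^2}\big(|F_{\gamma\gamma}|^2+8|F_{gg}|^2\big)\\
+\frac{(s-M_Z^2)^3}{8\pi^2s}|F_{Z\gamma}|^2+\text{CP-odd terms}\,.
\end{multline}
The CP-odd form factors carry the same weights as the CP-even ones, and their interference vanishes in the helicity sum. Equation~\eqref{eq:rho} involves the form factors on the cut, whereas experiment measures them at $s=M_H^2$. To connect the two we define
\begin{equation}
\begin{aligned}
u&=\sqrt{4M^2-s}\,,& r&=2M\,,\\
a&=\sqrt{4M^2-M_H^2}\,,& z&=\sqrt{4M^2-M_Z^2}\,.
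\end{aligned}
\end{equation}
The cut plane becomes the half-plane $\re u>0$, the two edges of the cut become the line $u=it$, and the Higgs pole lies at $u=a$.

We need one classical inequality. Let $f$ be analytic for $\re u>0$, continuous up to the imaginary axis away from $u=0$, and bounded by a multiple of $|u|^N+|u|^{-N}$ for some integer $N$. Then
\begin{equation}
\label{eq:lemma}
\int_{-\infty}^\infty|f(it)|^2\,\dd t\geq4\pi a\,|f(a)|^2\,.
\end{equation}
To prove it, introduce the regulator
\begin{equation}
\label{eq:chi}
\chi_\epsilon(u)=\Big[\frac{u}{(u+\epsilon)(1+\epsilon u)}\Big]^{N+2},
\end{equation}
which has modulus at most one in the half-plane and tends to one as $\epsilon\to0^+$. The product $\chi_\epsilon f$ vanishes at the origin and falls like $|u|^{-2}$, so Cauchy's formula gives
\begin{equation}
\label{eq:cauchy}
\chi_\epsilon(a)f(a)=\frac{1}{2\pi}\int_{-\infty}^\infty\frac{\chi_\epsilon(it)f(it)}{a-it}\,\dd t\,.
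\end{equation}
We apply the Cauchy-Schwarz inequality, use $|\chi_\epsilon|\leq 1$ and $\int\dd t/(a^2+t^2)=\pi/a$, and let $\epsilon\to0$. This yields Eq.~\eqref{eq:lemma}. Equality holds for $f\propto1/(u+a)$.

On the cut we have $|\dd s|=2|t|\,\dd t$ and
\begin{equation}
\begin{aligned}
s&=|u+r|^2,& s-M_H^2&=|u+a|^2,\\
\beta&=|u|/|u+r|\,,& s-M_Z^2&=|u+z|^2.
\end{aligned}
\end{equation}
Real analyticity makes $|F_n|$ even in $t$. Each term of Eq.~\eqref{eq:rho} therefore contributes $\int_{-\infty}^\infty|\omega_nF_n|^2\dd t$ to the integral in Eq.~\eqref{eq:sumrule}, with
\begin{equation}
\label{eq:omega}
\begin{split}
\omega_S&=\frac{u}{4\pi\,(u+r)^{1/2}(u+a)^2}\,,\\
\omega_{\gamma\gamma}&=\frac{\omega_{gg}}{\sqrt8}=\frac{u^{1/2}(u+r)^2}{2\pi\,(u+a)^2}\,,\\
\omega_{Z\gamma}&=\frac{u^{1/2}(u+z)^3}{\sqrt8\,\pi\,(u+r)(u+a)^2}\,.
\end{split}
\end{equation}
By (C), Eq.~\eqref{eq:lemma} applies to each $f=\omega_nF_n$, so the channel $n$ contributes at least $4\pi a\,\omega_n(a)^2F_n(M_H^2)^2$. The factor $\kappa^2$ in Eq.~\eqref{eq:sumrule} turns the form factors into physical couplings. Summing over channels we obtain
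\begin{multline}
\label{eq:main}
1-\kappa^2\geq\frac{g^2}{64\pi a(a+r)}
+\frac{(a+r)^4}{16\pi a^2}\big(D_{\gamma\gamma}^2+8D_{gg}^2\big)\\
+\frac{(a+z)^6}{32\pi a^2(a+r)^2}\,D_{Z\gamma}^2\,.
\end{multline}
This is exact in $M_H/M$ and $M_Z/M$, and it reduces to Eq.~\eqref{eq:heavy} for $a,z\to r$. Since $a\leq r$, the first term is never smaller than $g^2/(512\pi M^2)$.

The coefficients are the best that (B), (C) and Eq.~\eqref{eq:rho} allow. The functions $F_n\propto1/[(u+a)\,\omega_n]$ obey (C). If they saturate Eq.~\eqref{eq:rho}, then $\rho$ is integrable at threshold and grows like $\sqrt s$, so Eq.~\eqref{eq:KL} converges and Eq.~\eqref{eq:main} is an equality. We do not know whether a local Lagrangian realises this extremal case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsubsection*{Constraints}

We first establish where the EFT may be used. The amplitude for two gauge bosons of equal helicity to produce $h^+h^-$ has modulus $2s|c_X\pm i\tilde c_X|$ at high energy and is purely $J=0$. Including the factor for identical particles, its partial wave has modulus $\sqrt2\,s|c_X\pm i\tilde c_X|/16\pi$. Unitarity requires the squared inelastic partial waves of $h^+h^-$ to sum to at most $1/4$, so that at tree level
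\begin{equation}
\label{eq:unit}
\sum_X n_X\,(c_X^2+\tilde c_X^2)\leq\Big(\frac{4\pi}{s}\Big)^2,
\end{equation}
with $n_{B,W,G}=1,3,8$. This is the analogue of known bounds on $|\phi|^2X^2$ operators~\cite{unitarity}. At $\sqrt s=10$~TeV it gives $|c_B|\lesssim0.13~\text{TeV}^{-2}$, compared with about $100~\text{TeV}^{-2}$ from the $J=1$ channels used in Ref.~\cite{Anisha}.

Next we ask how much of the coupling shift can be removed. For $g\neq0$ define
\begin{equation}
R=\frac{1-\kappa^2}{g^2B_0'/16\pi^2}\,,
\end{equation}
the true shift in units of the one-loop shift of the renormalisable model with the same $M$ and $g$. With $a=r\cos\psi$, Eqs.~\eqref{eq:B0} and~\eqref{eq:main} give
\begin{equation}
\label{eq:R}
R\geq\frac{\pi}{4}\,\frac{\sin\psi\,(1-\cos\psi)}{\psi-\sin\psi\cos\psi}>\frac12\,.
\end{equation}
For the last step, note that the numerator and denominator of the second fraction vanish at $\psi=0$. The ratio of their derivatives, $(1+2\cos\psi)/(2+2\cos\psi)$, decreases with $\psi$. The bound therefore decreases monotonically from $3\pi/16$ at $\psi=0$ to $1/2$ at $\psi=\pi/2$.

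Equation~\eqref{eq:R} allows strong dynamics right at threshold. It can be sharpened if the other new states lie above a scale $\Lambda$ and $h^+h^-$ rescattering below $\Lambda$ is negligible, as in Ref.~\cite{Anisha}. Then $F=F_S/F_S(M_H^2)$ is real for $s<\Lambda^2$. (Knowledge of the phase is used to similar effect in Ref.~\cite{BB}.) Write $\bar B=B_0(s)-B_0(M_H^2)$, for which $\im\bar B=\pi\beta$, and $\dd\nu=\dd s/(s-M_H^2)^2$, for which $\int\beta\,\dd\nu=B_0'$. Integrals run over the upper edge of the cut.

The function $(F-1)\bar B/(s-M_H^2)^2$ is real analytic in the cut plane. It is integrable along the cut by the Cauchy-Schwarz inequality, because $\int\beta|F-1|^2\dd\nu$ and $\int|\bar B|^2\dd\nu/\beta$ are finite. Cauchy's theorem, with the regulator~\eqref{eq:chi} removed by dominated convergence, shows that its imaginary part integrates to zero:
\begin{equation}
\int\dd\nu\,\big[\pi\beta\re(F-1)+\im F\re\bar B\big]=0\,.
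\end{equation}
Equations~\eqref{eq:sumrule} and~\eqref{eq:rho} give $RB_0'\geq\int\beta|F|^2\dd\nu$. Inserting $|F|^2=1+2\re(F-1)+|F-1|^2$, we find
\begin{equation}
\label{eq:square}
R\geq1+\frac{1}{B_0'}\int\dd\nu\Big[\beta|F-1|^2-\frac2\pi\im F\re\bar B\Big].
\end{equation}
Below $\Lambda^2$ the bracket is non-negative. Above $\Lambda^2$ we use $|F-1|\geq|\im F|$ and complete the square, with the result
\begin{equation}
\label{eq:gap}
R\geq1-\Delta(\Lambda)\,,\quad
\Delta(\Lambda)=\int_{\Lambda^2}^\infty\dd\nu\,\frac{(\re\bar B)^2}{\pi^2\beta B_0'}\,.
\end{equation}
For $M_H\ll2M$ we have $\re\bar B=2-\beta L$, where $L=\ln[(1+\beta)/(1-\beta)]\leq\ln(s/M^2)$. If $s\geq16M^2$, then $0\leq\beta L-2\leq\beta[\ln(s/M^2)-2]$. Hence, for $\Lambda\geq4M$ and with $\ell=\ln(\Lambda^2/M^2)$,
\begin{equation}
\label{eq:gap2}
R\geq1-\frac{6M^2}{\pi^2\Lambda^2}\big[(\ell-1)^2+1\big]\,.
\end{equation}
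This gives $R\geq0.84$ for $\Lambda=4M$ and $R\geq0.91$ for $\Lambda=10M$, with no expansion of $F_S$ in powers of $s/\Lambda^2$.

A small phase below $\Lambda$ has a correspondingly small effect. If $|\im F|\leq\eta|F|$ there, the Cauchy-Schwarz inequality bounds the additional term in Eq.~\eqref{eq:square} by $2\eta\sqrt{R\,\Delta(2M)}$. In the heavy limit
\begin{equation}
\Delta(2M)=\frac{3}{\pi^2}\int_0^1(2-\beta L)^2\,\dd\beta=\frac{12+\pi^2}{3\pi^2}\,.
\end{equation}
Only $R\leq1$ needs to be considered, so the right-hand side of Eq.~\eqref{eq:gap2} is lowered by at most $1.72\,\eta$.

These results also restrict the truncated EFT, in which Eq.~\eqref{eq:k1} gives $R=1+v\,c_{\mathcal{D}}B_0/(gB_0')$. For $\mu=\Lambda$ and $g\simeq\lambda_3v/2$, Eq.~\eqref{eq:gap2} requires, at one-loop accuracy,
\begin{equation}
\frac{\mathcal{C}_{\phi\cS\mathcal{D}}+\mathcal{C}_{\cS\phi\mathcal{D}}}{\lambda_3}
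\gtrsim-\frac{(\ell-1)^2+1}{2\pi^2\ell}\,,
\end{equation}
which is about $-0.15$ for $\Lambda=10M$. The perturbativity limits of Ref.~\cite{Anisha} allow magnitudes of order $10^2$ or more for these coefficients. A portal completion that reaches more negative values must also generate a compensating $(\partial|\phi|^2)^2$ term at the matching scale.

\subsubsection*{Loop-induced Higgs phenomenology}

For $B_0\neq0$, the amplitudes~\eqref{eq:daa} and~\eqref{eq:dza} vanish together, for every $g$, at
\begin{equation}
\label{eq:blind}
c_B=g_Y^2\frac{c_\theta^2T_0+s_\theta^2T_Z}{B_0}\,,\quad
c_W=g_Y^2c_\theta^2\,\frac{T_0-T_Z}{B_0}\,.
\end{equation}
For $M=700$~GeV and $\mu=1$~TeV this is $c_B\simeq0.030~\text{TeV}^{-2}$ and $c_W\simeq-3\times10^{-5}~\text{TeV}^{-2}$, which satisfies Eq.~\eqref{eq:unit} up to $\sqrt s\simeq20$~TeV. In practice one coefficient is enough. If $c_W=0$ and $c_B$ cancels the diphoton amplitude, Eq.~\eqref{eq:T} shows that only a fraction $M_Z^2/15M^2\simeq10^{-3}$ of the $Z\gamma$ amplitude remains. Thus $H\to Z\gamma$ resolves a diphoton cancellation only to the extent that $c_W$ takes part in it.

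Higher orders in the new sector do not remove the blind point. A vertex $c_X$ already carries both external gauge bosons. Without internal SM lines it can therefore appear at most once in a decay amplitude, and it cannot appear in $\Sigma$ or $F_S$. (The vacuum value of $|\cS|^2$ is absorbed in the gauge kinetic terms.) Consequently
\begin{equation}
\label{eq:linear}
\begin{split}
d_{\gamma\gamma}&=d^{(0)}_{\gamma\gamma}+(c_\theta^2c_B+s_\theta^2c_W)\,P\,,\\
d_{Z\gamma}&=d^{(0)}_{Z\gamma}+2s_\theta c_\theta(c_W-c_B)\,P\,,\\
d_{gg}&=d^{(0)}_{gg}+c_G\,P\,,
\end{split}
\end{equation}
where $P$ is the exact linear response of $\langle|\cS|^2\rangle$ to an on-shell Higgs field. Neither $P$ nor the $d_n^{(0)}$ depend on the $c_X$. The linear system has determinant $2s_\theta c_\theta P^3$, so for $P\neq0$ the three amplitudes can take any values at fixed $M$ and $g$. The same argument applies to the $\tilde d_n$.

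The truncated EFT suggests that $\kappa$ can be hidden as well. For the masses above and $g=v/2$, Eq.~\eqref{eq:k1} vanishes at $c_{\mathcal{D}}\simeq-0.24~\text{TeV}^{-2}$. Equation~\eqref{eq:R} shows that this third cancellation has no completion obeying (A)--(C), even though the coefficient is small. A limit on $\kappa$ therefore remains a limit on the charged scalar. For example, $1-\kappa<0.2\%$, which is roughly the precision projected for the FCC-ee~\cite{deBlas}, implies
\begin{equation}
|g|\leq\sqrt{512\pi(1-\kappa^2)}\,M<2.6\,M
\end{equation}
for all values of the Wilson coefficients.

The bound is relevant for sizeable portal couplings. A scalar that takes its whole mass from the Higgs has $g=2M^2/v$. For $M=300$~GeV it lowers the diphoton rate by about $10\%$, an effect that $c_B\simeq0.05~\text{TeV}^{-2}$ removes ($\mu=1$~TeV). Equation~\eqref{eq:main} still requires $1-\kappa\geq0.19\%$, against $0.33\%$ in the renormalisable model, and this minimum grows like $M^2$. For $M=700$~GeV and $\lambda_3=1$, the benchmark of Ref.~\cite{Anisha}, the minimum is only about $10^{-5}$. Such a scalar can indeed be hidden from foreseeable Higgs measurements.

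Equation~\eqref{eq:main} can also be applied to a future anomaly. If the $g^2$ term is dropped, the derivation holds for any portal sector whose spectrum starts at an energy $E=2M$. The SM width $\Gamma(H\to Z\gamma)\simeq6.3$~keV corresponds to a coupling of $2.8\times10^{-5}~\text{GeV}^{-1}$. A new contribution of half this size, together with $1-\kappa<0.2\%$, would require
\begin{equation}
E\leq\frac{\sqrt{2\pi(1-\kappa^2)}}{D_{Z\gamma}}\simeq11~\text{TeV},
\end{equation}
up to the corrections of Appendix~\ref{app:low}. For thresholds near 1~TeV, the limits on the $D_n$ obtained in this way are weaker than direct measurements of the decays.

Finally, we extend the bound to any scalar multiplet without a vacuum expectation value, such as an inert doublet or triplet. We take it to be the lightest new multiplet and stable within the new sector, with real components $\varphi_i$ and coupling $-\frac12H\,G_{ij}\varphi_i\varphi_j$. Assumption (A) is relaxed to admit the bilinears $\phi^\dagger\tau^I\phi$ and $\tilde\phi^\dagger\tau^I\phi$. The shift of the $HWW$ coupling then has no definite sign~\cite{Low,Guedes}, but another combination does.

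We work to second order in the portal couplings and to leading order in $M_H^2/M^2$, where the multiplet is degenerate. The relevant induced operators have four doublets and two derivatives. In unitary gauge their $H$ and $W$ terms are
\begin{equation}
\frac{b}{2}\Big(1+\frac Hv\Big)^2(\partial H)^2
+b_W\frac{g_W^2v^2}{4}\Big(1+\frac Hv\Big)^4W^+_\mu W^{-\mu}
\end{equation}
with $b=\Sigma'(0)$ and some constant $b_W$. The Fermi constant measures $v^2(1+b_W)$. After $H$ is rescaled, the $W$ and fermion couplings are shifted by $\delta\kappa_W=(3b_W-b)/2$ and $\delta\kappa_f=(b_W-b)/2$, so that $b=\delta\kappa_W-3\delta\kappa_f$. The pair states give $\rho\geq\beta\sum_{ij}|G_{ij}(s)|^2/32\pi^2$. Applying Eq.~\eqref{eq:lemma} to each entry yields
\begin{equation}
\label{eq:multiplet}
\delta\kappa_W-3\,\delta\kappa_f\geq\frac{\mathrm{Tr}\,G^2}{1024\pi M^2}\,.
\end{equation}
This is again $3\pi/16$ of the renormalisable one-loop value. For the singlet, $b_W=0$ and $\mathrm{Tr}\,G^2=2g^2$ reproduce the first term of Eq.~\eqref{eq:heavy}.

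%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Once a charged scalar is given effective interactions, the loop-induced Higgs decays alone cannot exclude it. Small Wilson coefficients cancel its contributions to $H\to\gamma\gamma$ and $H\to Z\gamma$ together, and higher orders in the new sector only displace the point where this happens.

The overall Higgs coupling closes this blind direction. In Higgs portal sectors, Eq.~\eqref{eq:main} bounds $1-\kappa^2$ from below by a positive definite form in the scalar's Higgs coupling and in the $\gamma\gamma$, $Z\gamma$ and $gg$ amplitudes. More than half of the renormalisable one-loop shift always survives. For a heavy scalar, the mass reach of a measurement of $\kappa$ at fixed $g$ is thus at least $\sqrt{3\pi/16}\simeq0.77$ of its renormalisable value, whatever the other new interactions are. With a mass gap and weak rescattering this fraction approaches one.

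These statements rest on assumptions (A)--(C) and neglect SM loops, of which Higgs exchange will matter for the largest portal couplings. They do not cover new states that couple linearly to the doublet, or a composite Higgs. It remains open whether crossing symmetry of $h^+h^-$ scattering, which we have not used, raises the constant $3\pi/16$.

\appendix

\section{Field redefinitions and renormalisation}
\label{app:ren}
We work to first order in the $c_i$. The substitution $\phi\to(1-c_{\cS\phi\mathcal{D}}|\cS|^2/2)\,\phi$ removes $|\cS|^2|\mathcal{D}\phi|^2$ and generates
\begin{equation}
\tfrac12c_{\cS\phi\mathcal{D}}|\cS|^2\big[\Box|\phi|^2+(v+H)V'(H)\big],
\end{equation}
where $V$ is the SM potential. The part linear in $H$ is $\frac12c_{\cS\phi\mathcal{D}}\,v|\cS|^2(\Box+M_H^2)H$. The substitution also generates terms quartic in $\cS$ and terms with SM fermions. These do not contribute to the bosonic amplitudes at one loop.

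Next we set $\cS\to\cS/\sqrt Z$ with $Z=1+c_{\phi\cS\mathcal{D}}|\phi|^2$. After integration by parts, the kinetic and mass terms become
\begin{equation}
|\mathcal{D}\cS|^2-\Big[\frac{m^2(H)}{Z}-\frac12c_{\phi\cS\mathcal{D}}\Box|\phi|^2\Big]|\cS|^2,
\end{equation}
with $m^2(H)=m_2^2+\lambda_3|\phi|^2/2-c_{\phi\cS}|\phi|^4$. The mass $M^2$ is the value of $m^2/Z$ at $H=0$. Collecting the terms linear in $H$, with $\Box\to-s$, gives Eq.~\eqref{eq:FS} and
\begin{equation}
\frac gv=\frac{\lambda_3}{2}-c_{\phi\cS}v^2
-c_{\phi\cS\mathcal{D}}\Big(M^2-\frac{M_H^2}{2}+\frac{\lambda_3v^2}{4}\Big).
\end{equation}

In this basis a Higgs field of virtuality $s$ induces $\delta\langle|\cS|^2\rangle=-F_S(s)B_0(s)H/16\pi^2$. Inserting this into the $c_X$ vertices gives the $B_0$ terms of the decay amplitudes. The minimal couplings give the triangle, with charges $c_\theta g_Y$ for the photon and $-s_\theta g_Y$ for the $Z$. Inserting it into the Higgs vertex gives $\Sigma=F_S^2B_0(s)/16\pi^2$ up to a constant, and hence Eq.~\eqref{eq:k1}. Tadpoles do not affect $\Sigma'$, since they multiply either $\Box|\phi|^2$ or a term without derivatives.

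The UV pole of Eq.~\eqref{eq:daa} requires a $vHA_{\mu\nu}A^{\mu\nu}$ counter term with residue $\lambda_3(c_\theta^2c_B+s_\theta^2c_W)/32\pi^2$, in agreement with the appendix of Ref.~\cite{Anisha}. The $c_{\phi\cS}$ and $c_{\phi\cS\mathcal{D}}$ terms of $-\Sigma'(M_H^2)$ likewise agree with the $\delta Z_H$ given there, using $B_1=-B_0/2$.

\section{Singularities below threshold}
\label{app:low}
Suppose the new sector has finitely many neutral states with squared masses $s_j<4M^2$, and let $u_j=\sqrt{4M^2-s_j}$. They add positive terms to Eq.~\eqref{eq:sumrule} and simple poles to the form factors. The factor $\prod_j(u-u_j)/(u+u_j)$ removes the poles and has unit modulus on the cut. Including it in $f$, we recover Eq.~\eqref{eq:main} with the right-hand side multiplied by
\begin{equation}
\prod_j\Big(\frac{a-u_j}{a+u_j}\Big)^2.
\end{equation}
A shallow bound state, $u_j\ll a$, has little effect. A neutral scalar much lighter than $2M$ can weaken the bound substantially.

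Propagating gauge bosons give $\Sigma$ and the form factors cuts that start at $s=0$. Equation~\eqref{eq:cauchy} then acquires an integral around $0<u<r$. Using $\dd s/(s-M_H^2)=2u\,\dd u/(u^2-a^2)$, the integral along the imaginary axis becomes $\omega_n(a)\hat F_n$, where
\begin{equation}
\begin{split}
\hat F_n&=F_n(M_H^2)-\frac1\pi\int_0^{4M^2}\frac{K_n\im F_n(s)}{s-M_H^2-i0}\,\dd s\,,\\
K_n&=\frac{(u+a)\,\omega_n(u)}{2u\,\omega_n(a)}\,.
\end{split}
\end{equation}
The rest of the derivation is unchanged. Equation~\eqref{eq:main} then holds with the couplings replaced by $\kappa\hat F_n$ and with the contribution of $s<4M^2$ subtracted from $1-\kappa^2$. The discontinuities $\im F_n$ are products of gauge boson form factors and $J=0$ rescattering amplitudes at $s<4M^2$. The corrections to the right-hand side are therefore of first order in those amplitudes, and they can be computed in the EFT. If the gauge fields are treated as external, they are absent and the $g^2$ term of Eq.~\eqref{eq:main} holds on its own without correction.

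\end{document}
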